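\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\B}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\ot}{\otimes}
\newcommand{\minner}{M_{\mathrm{in}}}
\newcommand{\mouter}{M_{\mathrm{out}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{\Large\bfseries Lawrence-Bigelow representations, resonance and irreducibility}
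\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the irreducibility of the \emph{Lawrence-Bigelow representations} of the braid group on $n$ strands. These come from configurations of $m$ points in a punctured disc and depend on two parameters. For $m\geq 3$ and $n\geq 2m$ we show, over any field and for all values of the parameters, that the representation is irreducible if and only if an explicit product of $3m$ factors is non-zero. The same criterion holds for all $m\geq 3$ and $n\geq 6$, with at most finitely many exceptions for each $(n,m)$ and each field, at which both parameters are roots of unity. This sharpens the reducibility result of Anghel and Palmer into a necessary and sufficient condition.
\end{abstract}
\tableofcontents

\section{Introduction}\label{introduction}

The twisted homology of configuration spaces is one of the richest sources of linear representations of the braid groups $\B_n$. Lawrence \cite{Law} used it to construct a representation $H_{n,m}$ for each number $m\geq 1$ of configuration points, and Bigelow \cite{Big04} developed the locally-finite version that we use here. For $m=1$ one obtains the reduced Burau representation. For $m=2$ one obtains the representation through which Bigelow \cite{Big01} and Krammer \cite{Kra} proved that $\B_n$ is linear.

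These representations also belong to quantum topology. By work of Jackson and Kerler \cite{JK}, Kohno \cite{Koh} and Martel \cite{Mar}, they are spaces of highest weight vectors in tensor powers of a Verma module of $U_q(\mathfrak{sl}_2)$. They depend on two parameters $x$ and $u$, and the applications to knot invariants require these to be specialised, often to roots of unity. One would therefore like to know which specialisations are irreducible.

For $m=1$ this was answered by Formanek \cite[Lemma 6]{For}. For $m=2$, generic irreducibility is due to Zinno \cite{Zin}, and the exceptional complex parameters were found by Levaillant and Wales \cite{LW} under a semisimplicity assumption. Recently, Hoang and Souli\'e \cite{HS} determined the trivial subrepresentations and quotients of all complex specialisations for $m\leq 2$. For general $m$, the results that we know of require generic parameters. Irreducibility for multiplicatively independent parameters was announced by Chen \cite{Che}, and Jackson and Kerler \cite[Theorem 3]{JK} proved it over the field of rational functions. The strongest result is that of Lacabanne, Tubbenhauer and Vaz \cite{LTV}, which even applies to the pure braid group. It assumes a genericity condition on the highest weights, and that the quantum parameter is not a root of unity (apart from the classical case in characteristic zero). They suggest the problem of extending Formanek's criterion to the higher representations.

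In the other direction, Anghel and Palmer \cite[Theorems 1.1 and 1.2]{AP} constructed non-degenerate pairings and embeddings between different flavours of homological representations. Their embedding into $H_{n,m}$ is diagonal, with products of quantum factorials as entries, and they deduce reducibility over the ground ring from it. This detects reducibility only when $[m]_u!$ is not a unit.

Our goal is to find \emph{all} of the sources of reducibility. There are three candidates, one for each way in which configuration points can escape:
\begin{itemize}
\item by colliding with each other: $[m]_u!=0$;
\item towards a puncture: $xu^j=1$ for some $0\leq j\leq m-1$;
\item towards the outer boundary: $x^nu^j=1$ for some $m-1\leq j\leq 2m-2$.
\end{itemize}
We call $(x,u)$ \emph{resonant} if one of these holds. The following statements summarise our results, which are set out in full in \S\ref{results}.

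\begin{thm}[Theorem \ref{thm-criterion}]
Let $m\geq 3$ and $n\geq 6$. Suppose that $n\geq 2m$, or that $x$ and $u$ are not both roots of unity. Then, over any field, $H_{n,m}$ is irreducible if and only if $(x,u)$ is not resonant.
\end{thm}

If $6\leq n<2m$, this leaves room for finitely many non-resonant pairs of roots of unity at which $H_{n,m}$ is reducible (Corollary \ref{coro-finite}). We do not know whether there are any. For $n\leq 5$ such pairs do exist (Example \ref{eg:finite}).

When only the third kind of resonance occurs, the failure of irreducibility is governed by a pairing of $H_{n,m}$ with itself.

\begin{thm}[Theorem \ref{thm-pairing}]
If $n\geq 2m$ and the first two kinds of resonance do not occur, then the radical of this pairing is the unique maximal subrepresentation of $H_{n,m}$.
\end{thm}

Finally, we return to the setting of \cite{AP}, where the ground ring need not be a field.

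\begin{thm}[Corollary \ref{coro-rings}]
Let $m\geq 3$ and $n\geq 2m$, and let $R$ be a commutative ring. The braids span $\mathrm{End}_R(H_{n,m})$ if and only if there is no resonance modulo any maximal ideal. In this case the subrepresentations of $H_{n,m}$ correspond exactly to the ideals of $R$.
\end{thm}

Several of our tools are classical. The pairing is the quantum Shapovalov form, whose relation to twisted homology and to resonance is treated by Varchenko \cite{Var}. The use of a self-adjoint operator of rank one goes back to James's submodule theorem \cite{Jam}. The operator in \S\ref{stable} is suggested by the polynomiality of these representations \cite{PS}. The main work lies in showing that the image of such an operator generates the whole representation, at parameters where the eigenvalues of the braids collide.

\section{Results}\label{results}

\begin{defn}
Let $\mouter$ be the space of unordered configurations of $m$ points in a closed disc with $n\geq 2$ interior punctures. Let $R$ be a commutative ring and $x,u\in R^\times$. Consider the rank-1 local system $\mathcal L$ on $\mouter$ with monodromy $x$ when a point encircles a puncture and $-u$ when two points are exchanged. The \emph{Lawrence-Bigelow representation} of $\B_n$ is
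\[
H_{n,m}=H_m^{\lf}(\mouter;\mathcal L).
\]
\end{defn}

This module is free of rank $\binom{n+m-2}{m}$, with a basis that does not depend on the local system \cite[\S 6.3]{AP}, so it is compatible with change of rings. The sign in $-u$ absorbs the orientation signs of intersection points, so that $u$ is the variable of the quantum factorials. Other orientation conventions replace $(x,u)$ by $(x^{-1},u^{-1})$, or each generator $\sigma_i$ by $\sigma_i^{-1}$. Neither change affects the statements below.

\begin{notation}
We write $[j]_u=1+u+\dots+u^{j-1}$ and $[j]_u!=[1]_u\cdots[j]_u$, and we set
\[
g_m=[m]_u!\prod_{j=0}^{m-1}(1-xu^j),\qquad\qquad
\Delta_{n,m}=g_m\prod_{j=m-1}^{2m-2}(1-x^nu^j).
\]
Except in Corollary \ref{coro-rings}, the ground ring is an arbitrary field $k$.
\end{notation}

\begin{athm}\label{thm-criterion}
Let $m\geq 3$ and $n\geq 6$. Suppose that $n\geq 2m$, or that at least one of $x,u$ is not a root of unity. Then the following are equivalent:
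\[
\text{(i) $H_{n,m}$ is irreducible;}\qquad
\text{(ii) $H_{n,m}$ is absolutely irreducible;}\qquad
\text{(iii) $\Delta_{n,m}\neq 0$.}
\]
\end{athm}

This is assembled from three results, each valid in a larger range.

\begin{athm}\label{thm-reducible}
If $m\geq 3$, $n\geq 6$ and $\Delta_{n,m}=0$, then $H_{n,m}$ is reducible.
\end{athm}

\begin{defn}
A sequence $(\mu_0,\dots,\mu_m)$ in $k$ is \emph{separated} if no value occurs more than twice, and each of $\mu_{m-1}$ and $\mu_m$ differs from all of the terms before it. We will apply this to the eigenvalues
\[
\lambda_j=(-x)^ju^{j(j-1)/2}\qquad\text{and}\qquad \theta_j=x^{(n-1)j}u^{j(j-1)}
\]
of a half twist of two strands and of a full twist of $n-1$ strands.
\end{defn}

\begin{athm}\label{thm-pairing}
Let $n\geq 3$ and $g_m\neq 0$. There is a non-zero symmetric pairing on $H_{n,m}$ for which each $\sigma_i$ is self-adjoint, and it is non-degenerate if and only if $\Delta_{n,m}\neq 0$. Suppose moreover that
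\[
\text{(a) } n\geq 2m\qquad\text{or}\qquad\text{(b) $(\lambda_0,\dots,\lambda_m)$ is separated.}
\]
Then its radical contains every proper subrepresentation, and the quotient by the radical is absolutely irreducible.
\end{athm}

\begin{athm}\label{thm-twist}
Let $n\geq 3$ and $\Delta_{n,m}\neq 0$. If $(\theta_m,\theta_{m-1},\dots,\theta_0)$ is separated, then $H_{n,m}$ is absolutely irreducible.
\end{athm}

Theorem \ref{thm-criterion} has the following consequences.

\begin{acoro}\label{coro-finite}
Fix $m\geq 3$, $n\geq 6$ and an algebraically closed field $k$. The set of $(x,u)\in(k^\times)^2$ for which $H_{n,m}$ is reducible is the union of the curve $\Delta_{n,m}=0$ and a finite set of pairs of roots of unity. This finite set is empty if $n\geq 2m$.
\end{acoro}

\begin{acoro}\label{coro-rings}
Let $m\geq 3$ and $n\geq 2m$. Over a commutative ring $R$ the following are equivalent:
\begin{itemize}
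\item[(i)] $\Delta_{n,m}$ is a unit of $R$;
\item[(ii)] the map $R[\B_n]\to\mathrm{End}_R(H_{n,m})$ is surjective;
\item[(iii)] every subrepresentation of $H_{n,m}$ has the form $I\cdot H_{n,m}$ for an ideal $I\subseteq R$.
\end{itemize}
\end{acoro}

\begin{rmk}
The embedding $H_m^\partial(\minner)\to H_{n,m}$ of \cite{AP} violates (iii) when the first factor $[m]_u!$ of $\Delta_{n,m}$ is neither a unit nor a zero-divisor, and $n-1\geq m$. Corollary \ref{coro-rings} identifies all remaining obstructions. When (i) holds, equivariant endomorphisms of $H_{n,m}$ are scalars by (ii). That embedding, and the pairing of \cite{AP} between $H_{n,m}$ and $H_m^\partial(\mouter)$, are then unique up to a scalar.
\end{rmk}

\begin{eg}\label{eg:finite}
Let $k=\mathbb C$ and $u=1$. Then $H_{n,m}$ is the $m$-th symmetric power of the reduced Burau representation (put $v_j=t^j/j!$ in \S\ref{model}). If $-x$ is a primitive cube root of unity, then $\sigma_i^3$ acts trivially. For $3\leq n\leq 5$ the image of $\B_n$ is then finite \cite{Cox}, so $H_{n,m}$ is reducible for large $m$, although $\Delta_{n,m}\neq 0$. Theorem \ref{thm-reducible} also needs a lower bound on $m$, since the reduced Burau representation is irreducible at $x=1$.
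\end{eg}

\paragraph{Outline of the paper.}
In \S\ref{pairings} we recall a basis in which the action is explicit, and we describe the pairing. Theorem \ref{thm-reducible} is proven in \S\ref{resonance} and case (a) of Theorem \ref{thm-pairing} in \S\ref{stable}. In \S\ref{descent} we give a descent argument, which yields case (b) as well as Theorem \ref{thm-twist}. Theorem \ref{thm-criterion} and its corollaries are deduced in \S\ref{criterion}.

\section{Bases and the self-pairing}\label{pairings}

\subsection{The tensor model.}\label{model}

Let $V$ have basis $v_0,v_1,\dots$, and let $W_{n,d}\subseteq V^{\ot n}$ be spanned by the \emph{basis tensors} $v_\be=v_{e_1}\ot\dots\ot v_{e_n}$ of degree $e_1+\dots+e_n=d$. We call the $e_i$ the \emph{indices} of $v_\be$. The generator $\sigma_i$ acts on the factors $i$ and $i+1$ by
\begin{equation}\label{eq:sigma}
\sigma(v_a\ot v_b)=\sum_{j=0}^a x^{a-j}u^{(a-j)(b+j)-jb}\binom{b+j}{j}_{\!u}\;\prod_{i=b}^{b+j-1}(1-xu^i)\;v_{b+j}\ot v_{a-j},
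\end{equation}
where $\binom{\cdot}{\cdot}_u$ is the Gaussian binomial coefficient. Define $E$ and $F$ on $V$ by
\[
Ev_j=v_{j-1}\quad(v_{-1}=0),\qquad Fv_j=\phi_jv_{j+1},\qquad \phi_j=u^{-j}[j+1]_u(1-xu^j).
\]
They extend to tensor powers by the following rules, for $y\in W_{p,i}$ and $w\in W_{p',j}$:
\begin{equation}\label{eq:coproduct}
E(y\ot w)=u^{-j}Ey\ot w+y\ot Ew,\qquad F(y\ot w)=Fy\ot w+x^pu^i\,y\ot Fw.
\end{equation}
We put $L_{n,d}=W_{n,d}\cap\ker E$. We use the following known results.

\begin{thm}[Jackson-Kerler, Martel]\label{thm-model}
Formula \eqref{eq:sigma} defines an action of $\B_n$ that commutes with $E$ and $F$, and
\begin{equation}\label{eq:commutator}
EF-FE=\kappa_d:=u^{-d}-x^nu^d\qquad\text{on }W_{n,d}.
\end{equation}
Over $\mathbb Z[x^{\pm1/2},u^{\pm1/2}]$ there is an isomorphism of representations $H_{n,m}\cong L_{n,m}$. Over $\mathbb Q(x^{1/2},u^{1/2})$ the representation $L_{n,d}$ is irreducible for all $n\geq 2$ and $d\geq 0$.
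\end{thm}

The first assertion is \cite[\S 2]{JK} and the last is \cite[Theorem 3]{JK}. To translate, put $x=s^{-2}$ and $u=q^2$, multiply their basis tensor $v_\be$ by $s^{-\sum_i(n-i)e_i}$, and take $F=s^{-n}F^{(1)}$. The second assertion is Martel's integral form of Kohno's theorem \cite[\S 1.3 and \S 7]{Mar}.

By Lemma \ref{lem:basis} below, which is valid over any ring, $L_{n,m}$ is compatible with specialisation. Hence $H_{n,m}$ and $L_{n,m}$ are isomorphic over a finite extension of $k$, and so over $k$ by the Noether-Deuring theorem. \emph{From now on we work with $L_{n,m}$.}

Three cases of \eqref{eq:sigma} will be used repeatedly:
\begin{align}
\sigma(v_0\ot v_b)&=v_b\ot v_0,\label{eq:zero}\\
\sigma(v_1\ot v_b)&=xu^b\,v_b\ot v_1+\phi_b\,v_{b+1}\ot v_0,\label{eq:one}\\
\sigma(v_a\ot v_0)&=x^a\,v_0\ot v_a+(xu)^{a-1}(1-x)\,v_1\ot v_{a-1}+\cdots\qquad(a\geq 1).\label{eq:split}
\end{align}
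The omitted terms have first index at least $2$. By \eqref{eq:zero}, an index $0$ of a basis tensor can be moved to any position by a braid. Note also that $\sigma(v_a\ot v_b)$ has a term with first index $0$ only if $b=0$.

\begin{lem}\label{lem:basis}
An element $z=\sum_j v_j\ot z_j$ of $W_{n,d}$ lies in $L_{n,d}$ if and only if
\begin{equation}\label{eq:zj}
z_j=(-1)^ju^{jd-j(j+1)/2}E^jz_0\qquad\text{for all }j.
\end{equation}
Thus $z\mapsto z_0$ is an isomorphism $L_{n,d}\to W_{n-1,d}$, equivariant for $\langle\sigma_2,\dots,\sigma_{n-1}\rangle\cong\B_{n-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:coproduct}, the equation $Ez=0$ says that $z_{j+1}=-u^{d-j-1}Ez_j$ for all $j$.
\end{proof}

In particular, $L_{2,d}$ is spanned by
\[
\alpha_d=\sum_{j=0}^d(-1)^ju^{jd-j(j+1)/2}\,v_j\ot v_{d-j}.
\]
The coefficient of $v_0\ot v_d$ shows that $\sigma\alpha_d=\lambda_d\alpha_d$. Tensor products of the $\alpha_d$ and of copies of $v_0$ lie in $\ker E$.

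\begin{notation}
Let $G_i^t=G_i^tW_{n,d}$ be the span of the basis tensors whose $i$-th index is at least $t$.
\end{notation}

\begin{lem}\label{lem:G}
A subrepresentation of $W_{n,d}$ that contains $G_1^t$ contains every $G_i^t$. Moreover, $E(G_1^{t+1}W_{n,d+1})=G_1^tW_{n,d}$ for all $t\geq 0$. In particular, $E$ is surjective.
\end{lem}

\begin{proof}
By \eqref{eq:sigma} we have $\sigma_i(G_{i+1}^t)\subseteq G_i^t$, and the dimensions agree. For the second statement, $E(v_{a+1}\ot w)$ is a unit times $v_a\ot w$, plus $v_{a+1}\ot Ew$. Now use downward induction on $a$.
\end{proof}

\subsection{The pairing.}

\emph{In this subsection we assume that $g_m\neq 0$}, so that $\phi_j\neq 0$ for $j<m$. For $d\leq m$, define a non-degenerate symmetric pairing on $W_{n,d}$ by declaring the basis tensors to be orthogonal, with
\[
\langle v_\be,v_\be\rangle=\prod_{i=1}^n\frac{x^{-(i-1)e_i}\,u^{e_i(e_i-1)}}{g_{e_i}}.
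\]
We write $Q_{n,d}=W_{n,d}/FW_{n,d-1}$.

\begin{lem}\label{lem:adjoint}
Let $n\geq 2$ and $1\leq d\leq m$.
\begin{itemize}
\item[(i)] Each $\sigma_i$ is self-adjoint.
\item[(ii)] The map $F\colon W_{n,d-1}\to W_{n,d}$ is injective, with image $L_{n,d}^\perp$. Thus $Q_{n,d}$ is dual to $L_{n,d}$.
\item[(iii)] The map $W_{n-1,d}\to Q_{n,d}$, $w\mapsto w\ot v_0$, is an isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
For (i) it suffices to take $n=2$. By \eqref{eq:sigma},
\[
\langle\sigma(v_{a+j}\ot v_b),\,v_{b+j}\ot v_a\rangle=\frac{u^{a^2+b^2+j^2+ab+aj+bj-a-b-j}}{g_a\,g_b\,[j]_u!},
\]
which is symmetric in $a$ and $b$.

For (ii), let $\be$ have degree $d-1$ and let $\be'$ be obtained by adding $1$ to $e_i$. Then
\[
\langle Ev_{\be'},v_\be\rangle=u^{-(e_{i+1}+\dots+e_n)}\langle v_\be,v_\be\rangle,\qquad
\langle v_{\be'},Fv_\be\rangle=u^{e_1+\dots+e_i}\langle v_\be,v_\be\rangle.
\]
So $F$ is $u^{d-1}$ times the adjoint of the surjection $E$.

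For (iii), $F(w\ot v_j)$ is $Fw\ot v_j$ plus a non-zero multiple of $w\ot v_{j+1}$, so the map is onto. The dimensions agree by (ii) and Lemma \ref{lem:basis}.
\end{proof}

\begin{prop}[The first part of Theorem \ref{thm-pairing}]\label{prop:radical}
The restriction of the pairing to $L_{n,m}$ has radical $L_{n,m}\cap FW_{n,m-1}$, which is zero if and only if $\Delta_{n,m}\neq 0$. For $n\geq 3$ this restriction is non-zero.
\end{prop}

\begin{proof}
The description of the radical is Lemma \ref{lem:adjoint}(ii). For $1\leq r\leq m$, put
\[
\beta_r=\kappa_{m-r}+\dots+\kappa_{m-1}=u^{1-m}\,[r]_u\,(1-x^nu^{2m-r-1}).
\]
Then $\Delta_{n,m}=0$ if and only if some $\beta_r$ is zero. If $\beta_r=0$, choose $0\neq y\in L_{n,m-r}$. By \eqref{eq:commutator} we have $EF^ry=\beta_rF^{r-1}y=0$, so $F^ry$ is a non-zero element of the radical. Conversely, let $0\neq w\in W_{n,m-1}$ satisfy $EFw=0$, and let $r\geq 1$ be minimal with $E^rw=0$. Then $0=E^rFw=\beta_rE^{r-1}w$, so $\beta_r=0$.

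Finally, $\alpha_m\ot v_0$ and $v_0\ot\alpha_m$ have exactly one basis tensor in common, namely $v_0\ot v_m\ot v_0$. After padding with copies of $v_0$, they therefore pair non-trivially.
\end{proof}

\section{Subrepresentations at resonant parameters}\label{resonance}

We construct subrepresentations by filtering $W_{n,m}$. The filtration in Case 2 extends the Temperley-Lieb subrepresentation for $m=2$ and $xu=1$, which was studied in \cite{Big04,JK}.

\begin{proof}[Proof of Theorem \ref{thm-reducible}]
If $g_m\neq 0$, then the radical is a proper non-zero subrepresentation, by Proposition \ref{prop:radical}. So assume that $g_m=0$.

For a function $\nu\colon\mathbb N\to\mathbb N$ with $\nu(0)=0$, let $W^{\leq r}\subseteq W_{n,m}$ be spanned by the $v_\be$ with $\sum_i\nu(e_i)\leq r$. We will choose $\nu$ and $r$ so that $W^{\leq r}$ is a subrepresentation and $0\neq L_{n,m}\cap W^{\leq r}\neq L_{n,m}$. Since $n\geq 6$, we may use the elements
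\[
\alpha(m_1,m_2,m_3)=\alpha_{m_1}\ot\alpha_{m_2}\ot\alpha_{m_3}\ot v_0^{\ot(n-6)}\in L_{n,m}\qquad(m_1+m_2+m_3=m).
\]
By Lemma \ref{lem:basis}, every basis tensor with first index $0$ occurs in some element of $L_{n,m}$.

\emph{Case 1: $[m]_u!=0$.} Let $\ell\in[2,m]$ be minimal with $[\ell]_u=0$. By minimality, $u$ is a root of the cyclotomic polynomial $\Phi_\ell$. Put $\nu(a)=\lfloor a/\ell\rfloor$. This is the multiplicity of $\Phi_\ell$ in the polynomial $[a]_u!$, so $\binom{b+j}{j}_u=0$ unless $\nu(b+j)=\nu(b)+\nu(j)$. Each non-zero term of \eqref{eq:sigma} thus satisfies
\[
\nu(b+j)+\nu(a-j)=\nu(b)+\nu(j)+\nu(a-j)\leq\nu(b)+\nu(a),
\]
so each $W^{\leq r}$ is a subrepresentation. For $r=\nu(m)-1$, it contains $\alpha(m-\ell,\ell-1,1)$ but not $\alpha(m,0,0)$.

\emph{Case 2: $xu^p=1$ with $0\leq p\leq m-1$.} Put $\nu(a)=1$ for $a>p$ and $\nu(a)=0$ otherwise. The $j$-th term of \eqref{eq:sigma} vanishes if $b\leq p<b+j$. Hence the non-zero terms have $\nu(b+j)=\nu(b)$ and $\nu(a-j)\leq\nu(a)$, and again each $W^{\leq r}$ is a subrepresentation.

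Let $t=\lfloor m/(p+1)\rfloor\geq 1$ and $r=\min(t,3)-1$. Some basis tensor with first index $0$ has $r+1$ indices greater than $p$, so $L_{n,m}\not\subseteq W^{\leq r}$. If $t\geq 3$, then $\alpha(m,0,0)\in W^{\leq 2}$. If $t\leq 2$, then $p\geq 1$ because $m\geq 3$, and we choose the $m_i$ as follows.
\begin{itemize}
\item For $t=2$ we have $m\leq 3p+2\leq 4p+1$. Take $m_1\leq 2p+1$ and $m_2,m_3\leq p$.
\item For $t=1$ we have $m\leq 2p+1\leq 3p$. Take $m_1,m_2,m_3\leq p$.
\end{itemize}
In both cases $\alpha(m_1,m_2,m_3)\in W^{\leq r}$.
\end{proof}

\section{Irreducibility for many punctures}\label{stable}

\emph{Throughout this section, $g_m\neq 0$.} We first show that there are no invariant vectors in low degrees.

\begin{lem}\label{lem:ones}
If $1\leq d\leq m$ and $N\geq d$, then $v_1^{\ot d}\ot v_0^{\ot(N-d)}$ generates the representation $W_{N,d}$.
\end{lem}

\begin{proof}
We obtain all basis tensors, by downward induction on the number of non-zero indices. Those with $d$ non-zero indices are obtained by moving zeros. Any other has an index $b+1\geq 2$ and an index $0$, which we may move so that the pair $v_{b+1}\ot v_0$ occurs. By \eqref{eq:one}, this pair is a linear combination of $\sigma(v_1\ot v_b)$ and $v_b\ot v_1$, to which the inductive hypothesis applies.
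\end{proof}

\begin{lem}\label{lem:invariants}
If $1\leq d\leq m$ and $N\geq\max(3,d+1)$, then $Q_{N,d}$ has no non-zero $\B_N$-invariant vector.
\end{lem}

\begin{proof}
By Lemma \ref{lem:adjoint}, such a vector is an invariant functional on $L_{N,d}$. By Lemmas \ref{lem:basis} and \ref{lem:ones}, $L_{N,d}$ is cyclic over $\B_{N-1}$, so its $\B_{N-1}$-invariant functionals form a space of dimension at most one. One such functional is $z\mapsto E^dz_0\in W_{N-1,0}=k$. It is non-zero on $\alpha_d\ot v_0^{\ot(N-2)}$, but it vanishes on $v_0\ot\alpha_d\ot v_0^{\ot(N-3)}$. These two vectors differ by a braid, so the functional is not $\B_N$-invariant.
\end{proof}

Now let $n\geq 2m$. We group the first $2m$ tensor factors into consecutive \emph{pairs} and set
\[
P_r=(\sigma_1-1)(\sigma_3-1)\cdots(\sigma_{2r-1}-1)\qquad(0\leq r\leq m).
\]
The operator $\sigma-1$ kills $W_{2,0}$ and maps $W_{2,1}$ onto $k\alpha_1$. So $P_r$ kills each basis tensor in which one of the first $r$ pairs has degree $0$, and
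\begin{equation}\label{eq:rank-one}
P_mW_{n,m-1}=0,\qquad P_mW_{n,m}=k\omega,\qquad\text{where }\ \omega=\alpha_1^{\ot m}\ot v_0^{\ot(n-2m)}\in L_{n,m}.
\end{equation}

\begin{prop}\label{prop:stable}
Every subrepresentation $U\subseteq W_{n,m}$ with $P_mU=0$ is contained in $Y=FW_{n,m-1}$.
\end{prop}

\begin{proof}
Since $P_mY=0$, we may assume that $U\supseteq Y$. Suppose that $U\neq Y$. Let $r$ be maximal with $P_rU\not\subseteq Y$, so that $0\leq r<m$, and put $N=n-2r\geq 2(m-r)$. Call $y\in W_{2r,m}$ \emph{good} if $y\ot v_0^{\ot N}$ lies in $P_rU+Y$ (when $N\geq 3$) or in $P_rU$ (when $N=2$). We will show that a non-zero good element exists, and then that none does.

\medskip
\emph{Step 1: there is a non-zero good element.} Choose $z\in P_rU\smallsetminus Y$.

Suppose first that $N\geq 3$. For $j>2r$, the element $(\sigma_j-1)P_r$ is conjugate to $P_{r+1}$ by a braid, so $(\sigma_j-1)z\in Y$. Thus the image $\bar z\in Q_{n,m}$ is fixed by the group $\B_N$ of braids on the last $N$ strands.

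Let $Q^j\subseteq Q_{n,m}$ be the image of $\bigoplus_{i\leq j}W_{2r,m-i}\ot W_{N,i}$. By \eqref{eq:coproduct}, there is a $\B_N$-equivariant surjection
\[
W_{2r,m-j}\ot Q_{N,j}\longrightarrow Q^j/Q^{j-1}.
\]
By Lemma \ref{lem:adjoint}(iii), the dimensions of the left-hand sides add up to $\dim W_{n-1,m}=\dim Q_{n,m}$, so these maps are isomorphisms. We have $\bar z\in Q^{m-r}$. For $1\leq j\leq m-r$, the quotient $Q^j/Q^{j-1}$ has no non-zero invariants, by Lemma \ref{lem:invariants}. Hence $\bar z\in Q^0$, as required.

Now suppose that $N=2$, so that $r=m-1$. Then $z=y\ot v_0\ot v_0+\alpha_1^{\ot r}\ot w$ for some $y\in W_{2r,m}$ and $w\in W_{2,1}$. Since $(\sigma_{n-1}-1)z\in P_mU=0$, the vector $w$ is fixed by $\sigma$, so it is a multiple of $F(v_0\ot v_0)$. The element $F(\alpha_1^{\ot r}\ot v_0\ot v_0)$ lies in $P_rY\subseteq P_rU\cap Y$. Subtracting a multiple of it from $z$ removes the second summand and leaves a non-zero element of the required form.

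\medskip
\emph{Step 2: every good element is zero.} Let $y$ be good and fix $1\leq i\leq r$. Let $y'\in W_{2r+2,m}$ be obtained from $y$ by inserting a copy of $v_0$ on each side of the $i$-th pair. Put
\[
h=(\sigma_{2i+2}^{-1}\cdots\sigma_{2r+1}^{-1})(\sigma_{2i-1}^{-1}\cdots\sigma_{2r}^{-1}),\qquad D=(\sigma_{2i-1}-1)(\sigma_{2i+1}-1),
\]
where the first bracket of $h$ is empty if $i=r$. By \eqref{eq:zero}, $h(y\ot v_0^{\ot N})=y'\ot v_0^{\ot(N-2)}$. The braid $h$ commutes with $\sigma_{2j-1}$ for $j<i$, and $h\sigma_{2j-1}=\sigma_{2j+1}h$ for $i<j\leq r$. Therefore
\[
DhP_r=P_{r+1}\,h\,(\sigma_{2i-1}-1).
\]
If $N=2$, this gives $Dy'\in P_mU=0$. If $N\geq 3$, it gives $Dy'\ot v_0^{\ot(N-2)}\in Y$, and Lemma \ref{lem:adjoint}(iii) shows again that $Dy'=0$.

Passing from $y$ to $Dy'$ replaces an $i$-th pair $v_a\ot v_b$ by
\[
(\sigma-1)(v_0\ot v_a)\ot(\sigma-1)(v_b\ot v_0)\in W_{2,a}\ot W_{2,b}.
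\]
This is non-zero if $a,b\geq 1$, by \eqref{eq:zero} and \eqref{eq:split}. Hence every basis tensor occurring in a good element has an index $0$ in its $i$-th pair.

Fix all indices outside the $i$-th pair, and suppose that this pair has degree $d\geq 2$. The corresponding component of $y$ has the form $c\,v_0\ot v_d+c'\,v_d\ot v_0$. The element $\sigma_{2i-1}y$ is also good, so it has no term $v_1\ot v_{d-1}$ there. Since $x\neq 1$, formula \eqref{eq:split} forces $c'=0$. The component of $\sigma_{2i-1}y$ is then $c\,v_d\ot v_0$, and the same argument gives $c=0$.

So all $r$ pairs have degree at most $1$ in each basis tensor occurring in $y$. As $y$ has degree $m>r$, we conclude that $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pairing}, case (a)]
Let $S\subseteq L_{n,m}$ be the subrepresentation generated by $\omega$. Its orthogonal complement in $W_{n,m}$ is a subrepresentation. Since $P_m$ is self-adjoint, \eqref{eq:rank-one} shows that $P_mS^\perp=0$. By Proposition \ref{prop:stable} we have $S^\perp\subseteq L_{n,m}^\perp$, so $S=L_{n,m}$.

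A proper subrepresentation $U\subset L_{n,m}$ therefore does not contain $\omega$. Hence $P_mU=0$, and $U$ lies in the radical $L_{n,m}\cap Y$. The quotient by the radical is non-zero, so it is irreducible. It is absolutely irreducible because the hypotheses are preserved by field extensions.
\end{proof}

\section{Irreducibility for any number of punctures}\label{descent}

\emph{In this section $g_m\neq 0$ and $N=n-1\geq 2$.} We have two identifications with $W_{N,m}$: one for $L_{n,m}$ and one for $Q_{n,m}$. In each of them a subgroup $\B_N$ acts by \eqref{eq:sigma}. We will see that in each of them one further braid acts by an operator of the following kind.

\subsection{The descent argument.}

\begin{defn}
For a lower triangular matrix $T=(T_{ja})_{0\leq j,a\leq m}$, define an operator on $W_{N,m}$ by
\[
\widehat T(v_a\ot w)=\sum_{j\geq a}T_{ja}\,v_j\ot E^{j-a}w\qquad(w\in W_{N-1,m-a}).
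\]
The map $T\mapsto\widehat T$ is an algebra homomorphism, and it is injective because $E$ is surjective. We call $T$ \emph{admissible} if it commutes with a lower bidiagonal matrix $\Gamma$ whose subdiagonal entries are all non-zero.
\end{defn}

Let $\epsilon_0,\dots,\epsilon_m$ be the standard basis of $k^{m+1}$.

\begin{lem}\label{lem:matrix}
Let $T$ be admissible, with separated diagonal $(\mu_0,\dots,\mu_m)$.
\begin{itemize}
\item[(i)] The vectors $\epsilon_0$ and $\epsilon_1$ generate $k^{m+1}$ as a $k[T]$-module.
\item[(ii)] We have $\epsilon_{m-1}\in k[T]\epsilon_0+k\epsilon_m$.
\end{itemize}
\end{lem}

\begin{proof}
The vector $\epsilon_0$ is cyclic for $\Gamma$. So $T$ lies in the algebra $A=k[\Gamma]$, and we may identify $k^{m+1}$ with $A$. The span of $\epsilon_0,\epsilon_1$ then becomes the span of $1,\Gamma$. If (i) fails, then for some eigenvalue $\mu$ of $T$ the elements $1,\Gamma$ do not span $A/(T-\mu)A$. But this algebra is generated by $\Gamma$, and it has dimension at most $2$, since $\mu$ occurs at most twice on the diagonal. This is a contradiction.

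For (ii), the matrix $p=\prod_{j<m-1}(T-\mu_j)$ has image in $k\epsilon_{m-1}+k\epsilon_m$. If $p\epsilon_0$ were in the $\Gamma$-stable line $k\epsilon_m$, then so would be the whole image of $p$. This is impossible, since the diagonal entry $\prod_{j<m-1}(\mu_{m-1}-\mu_j)$ of $p$ is non-zero.
\end{proof}

\begin{lem}\label{lem:two}
For $2\leq d\leq m$ and $N'\geq 1$, the subspace $G_1^2$ generates the representation $W_{N',d}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:G}, we obtain every basis tensor with an index at least $2$. Any other basis tensor has two indices equal to $1$, which we may make adjacent by moving zeros. By \eqref{eq:split}, and since $x\neq 1$, the pair $v_1\ot v_1$ is a linear combination of $\sigma(v_2\ot v_0)$, $v_2\ot v_0$ and $v_0\ot v_2$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $T$ be admissible, with separated diagonal $(\mu_0,\dots,\mu_m)$. Then the image of $\prod_{j<m}(\widehat T-\mu_j)$ is the line $G_1^m$, and this line generates $W_{N,m}$ under $\B_N$ and $\widehat T$.
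\end{prop}

\begin{proof}
The matrix $\prod_{j<m}(T-\mu_j)$ vanishes outside its last row, and its last diagonal entry is non-zero. This proves the first claim.

Let $U$ be the subspace generated by $G_1^m$. We show that $G_1^t\subseteq U$ by downward induction on $t$; the case $t=0$ is the second claim. So let $t<m$ and assume that $G_1^{t+1}\subseteq U$. Then $G_2^{t+1}\subseteq U$ by Lemma \ref{lem:G}. We must show that the $\B_{N-1}$-subrepresentation
\[
Z=\{y\in W_{N-1,m-t}\mid v_t\ot y\in U\}
\]
is all of $W_{N-1,m-t}$. For each $w\in W_{N-1,m}$, the linear map
\[
\rho_w\colon k^{m+1}\longrightarrow W_{N,m},\qquad \epsilon_a\longmapsto v_a\ot E^aw,
\]
intertwines $T$ with $\widehat T$.

Suppose that $t=m-1$, and take $w\in G_1^mW_{N-1,m}$. Then $\rho_w(\epsilon_0)\in G_2^m$ and $\rho_w(\epsilon_m)\in G_1^m$ lie in $U$. By Lemma \ref{lem:matrix}(ii), $E^{m-1}w\in Z$. By Lemma \ref{lem:G}, $Z$ contains $G_1^1$, and hence all of $W_{N-1,1}$.

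Suppose that $t\leq m-2$, and take $w\in G_1^{t+2}W_{N-1,m}$. Then $\rho_w(\epsilon_0)$ and $\rho_w(\epsilon_1)$ both lie in $G_2^{t+1}\subseteq U$. By Lemma \ref{lem:matrix}(i), the whole image of $\rho_w$ lies in $U$, so $E^tw\in Z$. By Lemma \ref{lem:G}, $Z$ contains $G_1^2W_{N-1,m-t}$, and Lemma \ref{lem:two} completes the induction.
\end{proof}

We will combine this with the argument of the submodule theorem.

\begin{lem}\label{lem:submodule}
Suppose that $P\in k[\B_n]$ is self-adjoint on $L_{n,m}$, and that $PL_{n,m}$ is a line generating $L_{n,m}$. Then every proper subrepresentation $U$ lies in the radical.
\end{lem}

\begin{proof}
We have $PU=0$, since otherwise $U$ would contain this line. The adjoint $\gamma^*$ of a braid $\gamma$ is the braid given by the reversed word. So $\langle U,\gamma PL_{n,m}\rangle=\langle P\gamma^*U,L_{n,m}\rangle=0$ for all $\gamma$.
\end{proof}

The matrix $\Gamma$ will come from the Casimir operator. On $V^{\ot p}$, with the $\kappa_d$ taken for $p$ factors, this is defined by
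\[
C=FE-(\kappa_0+\dots+\kappa_{d-1})\qquad\text{on }W_{p,d}.
\]
By \eqref{eq:commutator}, it commutes with $E$, $F$ and $\B_p$.

\subsection{The half twist of two strands.}

\begin{proof}[Proof of Theorem \ref{thm-pairing}, case (b)]
Identify $L_{n,m}$ with $W_{N,m}$ by $z\mapsto z_0$. Take $z\in L_{n,m}$ with $z_0=v_a\ot w$, and write $z=\sum_{j,b}v_j\ot v_b\ot z_{j,b}$. By \eqref{eq:sigma},
\[
(\sigma_1z)_0=\sum_jx^j\,v_j\ot z_{j,0}.
\]
By \eqref{eq:zj} and \eqref{eq:coproduct}, we have $z_{j,0}=0$ for $j<a$. For $j\geq a$, the vector $z_{j,0}$ is $E^{j-a}w$ times a scalar that does not depend on $w$. For $j=a$ this scalar is
\[
(-1)^au^{am-a(a+1)/2}\cdot u^{-a(m-a)}=(-1)^au^{a(a-1)/2}.
\]
So $\sigma_1$ acts as $\widehat T$, for a matrix $T$ with diagonal $(\lambda_0,\dots,\lambda_m)$.

The operator $C$ on the first two factors preserves $L_{n,m}$ and commutes with $\sigma_1$. The vector $C(v_j\ot v_b)$ has a term with first index $0$ only if $j\leq 1$, and for $j=1$ this term is $xu^{-b}\phi_b\,v_0\ot v_{b+1}$. Since
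\[
z_1=-u^{m-1}\bigl(u^{a-m}\,v_{a-1}\ot w+v_a\ot Ew\bigr),
\]
we obtain
\[
(Cz)_0=\gamma_a\,v_a\ot w-xu^{m-1-a}\phi_a\,v_{a+1}\ot Ew
\]
for a scalar $\gamma_a$ independent of $w$. As $\phi_a\neq 0$ for $a<m$, the matrix $T$ is admissible.

By Proposition \ref{prop:descent}, Lemma \ref{lem:submodule} applies to $P=\prod_{j<m}(\sigma_1-\lambda_j)$. Absolute irreducibility of the quotient follows as in case (a).
\end{proof}

\subsection{The full twist of $n-1$ strands.}

The full twist in $\B_p$ is $\Theta_p=J_2\cdots J_p$, where the elements $J_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$ commute with each other. Each $J_i$ is a palindrome, so $\Theta_p$ is self-adjoint. The next lemma is a form of the familiar expression for the ribbon element \cite{Dri}. We give a proof that covers all of our specialisations.

\begin{lem}\label{lem:twist}
For $d\leq m$ there are $c_0,\dots,c_d\in k$, with $c_0=\theta_d$, such that $\Theta_N=\sum_jc_jF^jE^j$ on $W_{N,d}$.
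\end{lem}

\begin{proof}
Let $w\in L_{p-1,d}$. The vector $\sigma_1\cdots\sigma_{p-1}(w\ot v_0)$ lies in $L_{p,d}$, and by \eqref{eq:sigma} its component with first index $0$ is $x^dv_0\ot w$. By Lemma \ref{lem:basis}, it is equal to $x^dv_0\ot w$. Together with \eqref{eq:zero}, this gives $J_p(w\ot v_0)=x^d\,w\ot v_0$. So $\Theta_N$ acts on $\alpha_d\ot v_0^{\ot(N-2)}$ by $\lambda_d^2x^{(N-2)d}=\theta_d$.

We first work over $\mathbb Q(x^{1/2},u^{1/2})$. There $L_{N,d}$ is irreducible, so the central element $\Theta_N$ acts on all of it by $\theta_d$. By Proposition \ref{prop:radical} we have $W_{N,d}=\bigoplus_iF^iL_{N,d-i}$, and $\Theta_N$ is a scalar on each summand. By \eqref{eq:commutator}, the operator $F^jE^j$ is also a scalar on the $i$-th summand, which is zero for $j>i$ and non-zero for $j=i$. Hence the $d+2$ operators $\Theta_N$ and $F^jE^j$ ($0\leq j\leq d$) are linearly dependent.

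Their matrices have entries in $\mathbb Z[x^{\pm1},u^{\pm1}]$, so they remain dependent over $k$. Over $k$, the injectivity of $F$ gives $\ker F^jE^j=\ker E^j$. These kernels increase strictly for $0\leq j\leq d+1$, since $E$ is onto and each $L_{N,i}$ is non-zero. So the $F^jE^j$ are linearly independent, and $\Theta_N$ lies in their span. Evaluating on $\alpha_d\ot v_0^{\ot(N-2)}$ gives $c_0=\theta_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-twist}]
Since $\Delta_{n,m}\neq 0$, the projection $L_{n,m}\to Q_{n,m}$ is an isomorphism. Identify $Q_{n,m}$ with $W_{N,m}$ by Lemma \ref{lem:adjoint}(iii). This identification is equivariant for $\langle\sigma_1,\dots,\sigma_{n-2}\rangle\cong\B_N$. By \eqref{eq:coproduct}, the relation
\[
v_a\ot Fy=-x^{-1}u^{-a}\phi_a\,v_{a+1}\ot y
\]
holds in $Q_{n,m}$, and $E(w\ot v_0)=Ew\ot v_0$. It follows that, in $Q_{n,m}$,
\[
v_a\ot F^jE^j(w\ot v_0)=b_{j,a}\;v_{a+j}\ot E^jw\ot v_0\qquad(a+j\leq m)
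\]
for non-zero scalars $b_{j,a}$ that do not depend on $w$, with $b_{0,a}=1$.

Let $\Theta$ be the full twist of the \emph{last} $N$ strands. By Lemma \ref{lem:twist}, it acts as $\widehat T$ for a matrix $T$ with diagonal $(\theta_m,\dots,\theta_0)$. The operator $C$ on the last $N$ factors descends to $Q_{n,m}$ and commutes with $\Theta$. It acts as $\widehat\Gamma$ for a bidiagonal matrix $\Gamma$ with subdiagonal entries $b_{1,a}\neq 0$. So $T$ is admissible.

By Proposition \ref{prop:descent}, Lemma \ref{lem:submodule} applies to $P=\prod_{j=1}^m(\Theta-\theta_j)$. The radical is zero, so $L_{n,m}$ is irreducible, and the same holds over every extension of $k$.
\end{proof}

\section{The irreducibility criterion}\label{criterion}

The last ingredient is the observation that, away from roots of unity, the two twists of \S\ref{descent} cannot both fail to be separated.

\begin{lem}\label{lem:separated}
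Let $n\geq 3$ and $(n-3)(m-2)>4$, and suppose that $x$ and $u$ are not both roots of unity. Then $(\lambda_0,\dots,\lambda_m)$ or $(\theta_m,\dots,\theta_0)$ is separated.
\end{lem}

\begin{proof}
For $i\neq j$ we have
\[
(\lambda_j/\lambda_i)^2=(x^2u^{i+j-1})^{j-i},\qquad \theta_j/\theta_i=(x^{n-1}u^{i+j-1})^{j-i}.
\]
If $u$ is a root of unity, then $x$ is not, and neither sequence has a repetition. So assume that $u$ has infinite order. Then, within each sequence, all repetitions have the same value of $i+j$. In particular, no value occurs three times.

Suppose that neither sequence is separated. Then $\lambda_i=\lambda_j$ for some $i<j$ with $j\geq m-1$, so $x^2u^a$ is a root of unity for some $a\geq m-2$. Similarly, $\theta_i=\theta_j$ for some $i<j\leq m$ with $i\leq 1$, so $x^{n-1}u^b$ is a root of unity for some $b\leq m$. Eliminating $x$, we see that $u^{(n-1)a-2b}$ is a root of unity, so $(n-1)a=2b$. This gives $(n-1)(m-2)\leq 2m$, that is, $(n-3)(m-2)\leq 4$, contrary to the hypothesis.
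\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm-reducible}. Assume (iii). If $n\geq 2m$, then (ii) follows from case (a) of Theorem \ref{thm-pairing}. Otherwise $2m>n\geq 6$, so $m\geq 4$ and $(n-3)(m-2)\geq 6$. By Lemma \ref{lem:separated}, either case (b) of Theorem \ref{thm-pairing} or Theorem \ref{thm-twist} applies, and gives (ii).
\end{proof}

\begin{rmk}
If $x$ and $u$ are not both roots of unity, the same proof shows that $\Delta_{n,m}\neq 0$ implies absolute irreducibility also for $n=5$, $m\geq 5$ and for $n=4$, $m\geq 7$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{coro-finite}]
By Burnside's theorem, $H_{n,m}$ fails to be absolutely irreducible exactly when the braids do not span its endomorphism algebra. This is expressed by the vanishing of a family of minors, which lie in $\mathbb Z[x^{\pm1},u^{\pm1}]$. Let $X$ be their common zero set in the complement of the curve $\Delta_{n,m}=0$.

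By Theorem \ref{thm-criterion}, over every extension of $k$, the points of $X$ are pairs of roots of unity, and there are none if $n\geq 2m$. If $X$ had positive dimension, it would have a point with a coordinate transcendental over $k$. So $X$ is finite. On the curve itself, Theorem \ref{thm-reducible} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-rings}]
The cokernel of the map in (ii) is a finitely generated $R$-module, so it vanishes if and only if it vanishes modulo every maximal ideal $\mathfrak m$. By Burnside's theorem and Theorem \ref{thm-criterion}, it vanishes modulo $\mathfrak m$ if and only if $\Delta_{n,m}\notin\mathfrak m$. So (i) and (ii) are equivalent.

A submodule of a free module of finite rank that is stable under all endomorphisms is the product of the module with an ideal. So (ii) implies (iii). Finally, if $\Delta_{n,m}\in\mathfrak m$, then Theorem \ref{thm-reducible} gives a subrepresentation strictly between $\mathfrak m\cdot H_{n,m}$ and $H_{n,m}$, and so (iii) fails.
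\end{proof}

\end{document}
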